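# A short proof of the An–Yang theorem on functional equations on compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Yang found all square integrable solutions of
$$f_1(xy)+f_2(yx)+f_3(xy^{-1})+f_4(y^{-1}x)=f_5(x)f_6(y)$$
on a compact group. We give a short proof of their full classification. On a self-conjugate representation, splitting by parity in both variables decouples the equation into four equations, each with one matrix on the left. A single factorization then bounds the degree of the representation and forces the form of the solutions. The same argument gives a sharp degree bound when the right side is a sum of $r$ products.

## 1. Known results and what is new

The equation above contains d'Alembert's equation, Wilson's equation and d'Alembert's long equation. An and Yang [1, Theorems 5.2–5.5] solved it on every compact group. (Numbering and comparisons refer to the arXiv version of [1].)

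Their proof uses the Fourier transform to obtain matrix equations, whose solutions they call admissible tuples. The main work is to classify these tuples. It takes five separate eliminations among matrix entries:

- one for complex type;
- one for real type in degree at least 4;
- one in degree 2;
- two in degree 3.

Degree 3 also uses an equivalence between two representations of $\mathfrak{gl}(3,\mathbb C)$.

Yang [2] later gave a short treatment of the three named special cases through her Small Dimension Lemma. That lemma produces one-dimensional characters and representations into $SU(2)$. Her note does not treat the general equation, where $O(2)$ and $O(3)$ also occur. I know of no earlier proof of the full theorem other than that of [1].

**What is new** is the proof of the classification, which rests on two identities.

1. Identity (5) separates the four unknown matrices. It reduces the self-conjugate case to the rank of the form $\operatorname{tr}(HST)$, where each of $S,T$ is symmetric or skew-symmetric.
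2. Identity (2) bounds that rank from below, in all degrees and for all four parities at once. The same choice of vectors handles complex type.

These replace all five eliminations, and no Lie algebra representations are needed. The sharp bound for sums of $r$ products in Section 5 also appears to be new.

The Peter–Weyl reduction, the list of solutions, the use of the $2\times2$ identity (9), and the passage between real and quaternionic type by multiplying by $J$ all come from [1]. Splitting by parity is an old device for equations of d'Alembert type (see, for example, [3]), and [1] symmetrizes in one variable as a preliminary step in degrees 2 and 3. No result of [1], [2] or [3] is assumed below.

## 2. The theorem

Let $G$ be a compact group with normalized Haar measure. Write $M=M_n(\mathbb C)$, let $A^t$ denote the transpose, and for even $n$ put $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. For a continuous irreducible representation $\pi:G\to U(n)$ and $A\in M$, put
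$$[A](x)=\operatorname{tr}(A\pi(x)),\qquad \mathcal E_\pi=\{[A]:A\in M\}.$$
We abbreviate $([A],[B],[C],[D])$ to $[A,B,C,D]$.

We use two textbook facts, both also used in [1].

**Peter–Weyl theorem and Schur orthogonality** [4, Chapter 5]. The map $A\mapsto[A]$ is injective. The space $L^2(G)$ is the orthogonal sum of the $\mathcal E_\pi$, one for each equivalence class. The characters $[I]$ form an orthonormal basis of the central functions, and $\langle[A],[I]\rangle=(\operatorname{tr}A)/n$.

**Frobenius–Schur normal form** [5, §II.6]. If $\pi\cong\bar\pi$, then in a suitable orthonormal basis $\pi(x)Q\pi(x)^t=Q$ for all $x$, where $Q=I$ or $Q=J$.

We always use such a basis. If $Q=I$, then $\pi(G)\subseteq O(n)$. If $Q=J$, then $n$ is even, and for $n=2$ the condition means $\pi(G)\subseteq SU(2)$.

Call the spaces $W_\pi=\mathcal E_\pi+\mathcal E_{\bar\pi}$ *blocks*. Thus $L^2(G)$ is the orthogonal sum of the distinct blocks. For $\mathbf f=(f_1,f_2,f_3,f_4)\in L^2(G)^4$, define $L\mathbf f\in L^2(G\times G)$ by
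$$L\mathbf f(x,y)=f_1(xy)+f_2(yx)+f_3(xy^{-1})+f_4(y^{-1}x).$$
We call $\mathbf f$

- a *solution* if $L\mathbf f=f_5\otimes f_6$ for some $f_5,f_6\in L^2(G)$, where $(f_5\otimes f_6)(x,y)=f_5(x)f_6(y)$;
- *homogeneous* if $L\mathbf f=0$;
- *normalized* if $f_1-f_2$ and $f_3-f_4$ are orthogonal to all central functions.

For $u,v\in\mathbb C^3$, let $\sigma_u$ be the skew-symmetric matrix of $w\mapsto u\times w$, and put $\tau_{u,v}=uv^t-\frac12(u^tv)I$.

**Theorem (An–Yang).**

**(a)** *The solutions are exactly the $L^2$-convergent sums*
$$\mathbf f=(c,-c,c',-c')+\sum_W\mathbf f_W, \tag{1}$$
*where $c,c'\in L^2(G)$ are central, $W$ runs over the blocks, each $\mathbf f_W\in W^4$ is a normalized solution, and all but at most one of the $\mathbf f_W$ are homogeneous. The decomposition is unique, and $L\mathbf f=\sum_W L\mathbf f_W$. The solution $\mathbf f$ is normalized if and only if $c=c'=0$. It is homogeneous if and only if every $\mathbf f_W$ is.*

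**(b)** *For the irreducible representations $\pi$ in the table, the normalized solutions in $W_\pi^4$ are exactly those listed. For every other irreducible $\pi$, the only one is $0$. The parameters $a,b,a_i,b_i\in\mathbb C$, $u,v\in\mathbb C^3$ and $A,B\in M_2(\mathbb C)$ are arbitrary, subject to $\operatorname{tr}A=\operatorname{tr}B$.*

| Row | $\pi$ maps into | $\mathbf f$ | $f_5\otimes f_6$ |
|---|---|---|---|
| 1 | $U(1)$, with $\pi\ne\bar\pi$ | $(g,g,h,h)$, where $2g=a_1b_1\pi+a_2b_2\bar\pi$ and $2h=a_1b_2\pi+a_2b_1\bar\pi$ | $(a_1\pi+a_2\bar\pi)\otimes(b_1\pi+b_2\bar\pi)$ |
| 2 | $O(1)$ | $(a\pi,a\pi,b\pi,b\pi)$ | $2(a+b)\,\pi\otimes\pi$ |
| 3 | $O(2)$ | $[A,B,-A,-B]$ | $-[JA+BJ]\otimes[J]$ |
| 4 | $O(2)$ | $[A,B,-B^t,-A^t]$ | $-[J]\otimes[AJ+JB]$ |
| 5 | $SU(2)$ | $[A,B,A,B]$ | $[A+B]\otimes[I]$ |
| 6 | $SU(2)$ | $[A,B,JB^tJ^{-1},JA^tJ^{-1}]$ | $[I]\otimes[A+B]$ |
| 7 | $O(3)$ | $[\tau_{u,v},\tau_{v,u},-\tau_{u,v},-\tau_{v,u}]$ | $[\sigma_u]\otimes[\sigma_v]$ |

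**(c)** *The nonzero normalized homogeneous solutions in $W_\pi^4$ are exactly the nonzero tuples among the following:*

- *$(a\pi,a\pi,-a\pi,-a\pi)$, for $\pi$ into $O(1)$;*
- *$[A,A^t,-A,-A^t]$ with $\operatorname{tr}A=0$, for $\pi$ into $O(2)$;*
- *$[A,-A,A,-A]$ with $\operatorname{tr}A=0$, for $\pi$ into $SU(2)$.*

Solutions lying in one $W^4$ are called *pure* in [1]. Part (a) contains Theorems 5.4 and 5.5 of [1]. Parts (b) and (c) are Theorems 5.2 and 5.3 together with their converses. In [1], row 2 is absorbed into row 1 by allowing $\pi=\bar\pi$ and taking $(a_1,b_1,a_2,b_2)=(2a,1,2b,0)$. Rows 3 and 4 agree with the defining tuples in [1, Lemma 3.3]; the displays in Example 3.3 there omit a factor $J$.

## 3. The rank lemma

For a sign $\delta=\pm1$, put $M^\delta=\{S\in M:S^t=\delta S\}$.

**Lemma.**

**(i)** *Let $\delta,\varepsilon$ be signs, $k$ of which are negative. Let $H\in M$ be nonzero, with $\operatorname{tr}H=0$ if $\delta\ne\varepsilon$. Then the bilinear form $\operatorname{tr}(HST)$ on $M^\delta\times M^\varepsilon$ has rank at least $n-k$.*

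**(ii)** *Let $A,B\in M$ have equal traces and not both be zero. Then the bilinear form $\operatorname{tr}(AXY+BYX)$ on $M\times M$ has rank at least $n$.*

*Proof.* (i) Suppose $H$ is not scalar. Then $\xi$ and $H\xi$ are linearly independent for some $\xi\in\mathbb C^n$, so there is $\eta\in\mathbb C^n$ with
$$\eta^t\xi=0,\qquad \eta^tH\xi=1.$$
For $w,z\in\mathbb C^n$, take
$$S=\xi w^t+\delta\,w\xi^t\in M^\delta,\qquad T=z\eta^t+\varepsilon\,\eta z^t\in M^\varepsilon.$$
Then $ST=(w^tz)\,\xi\eta^t+\varepsilon(w^t\eta)\,\xi z^t+\delta(\xi^tz)\,w\eta^t$. Therefore
$$\begin{aligned}\operatorname{tr}(HST)&=z^t\,(I+\varepsilon H\xi\eta^t+\delta\,\xi\eta^tH)\,w\\ &=z^t\,(I+\varepsilon H\xi\eta^t)(I+\delta\,\xi\eta^tH)\,w,\end{aligned} \tag{2}$$
where the last step again uses $\eta^t\xi=0$. Both $H\xi\eta^t$ and $\xi\eta^tH$ are idempotents of rank one. So each factor in (2) is invertible if its sign is positive, and has nullity one if its sign is negative. The product has rank at least $n-k$, and hence so does the original form.

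If $H$ is scalar, then $\operatorname{tr}H\neq0$, so $\delta=\varepsilon$. The form is then nondegenerate, because $\operatorname{tr}(S\bar S^t)>0$ for $S\ne0$. Its rank is $n(n+\delta)/2\ge n-k$.

(ii) If $A$ is not scalar, choose $\xi,\eta$ as above for $H=A$, and take $X=\xi w^t$, $Y=z\eta^t$. Then $YX=0$ and the form equals $w^tz$, which has rank $n$. The case where $B$ is not scalar is symmetric. If both are scalar, then $A=B\ne0$, and the form is a nonzero multiple of $\operatorname{tr}(XY)$, of rank $n^2$. ∎

## 4. Proof of the theorem

Define the *rank* of a function in $L^2(G\times G)$ as the least number of products $g\otimes h$ whose sum it is (possibly infinite). Thus $\mathbf f$ is a solution if and only if $L\mathbf f$ has rank at most one.

Orthogonal projection in either variable does not increase rank. Also, composition with $\pi$ identifies the linear functionals on $M$ with $\mathcal E_\pi$. It follows that a bilinear form $\beta$ on $M\times M$ has the same rank as each of the functions $\beta(\pi(x),\pi(y))$ and $\beta(\pi(x),\pi(y^{-1}))$.

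### 4.1. Reduction to one block

The operator $L$ is bounded, since each of its four terms is an isometry $L^2(G)\to L^2(G\times G)$. It annihilates $(c,-c,c',-c')$ for central $c,c'$. It maps $W^4$ into $W\otimes W$, because $\pi(xy)=\pi(x)\pi(y)$ and $\pi(y^{-1})=\bar\pi(y)^t$.

Let $\mathbf f\in L^2(G)^4$ be arbitrary. The tuple $\mathbf f-(c,-c,c',-c')$ is normalized exactly when $2c$ and $2c'$ are the projections of $f_1-f_2$ and $f_3-f_4$ onto the central functions. A tuple is normalized exactly when all its block components are, since each irreducible character lies in a block. So $\mathbf f$ has a unique expansion (1) with normalized $\mathbf f_W\in W^4$, and $L\mathbf f=\sum_WL\mathbf f_W$ is an orthogonal sum.

If $L\mathbf f=g\otimes h$, then comparing components in $W\otimes W'$ gives
$$L\mathbf f_W=g_W\otimes h_W,\qquad g_W\otimes h_{W'}=0\quad(W\ne W').$$
So every $\mathbf f_W$ is a solution, and at most one $L\mathbf f_W$ is nonzero. The converse is immediate. This proves (a).

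For (b) and (c), let $\mathbf f\in W_\pi^4$ be normalized, where $\pi$ has degree $n$. Let $[A,B,C,D]$ be its component in $\mathcal E_\pi^4$. Normalization gives
$$\operatorname{tr}A=\operatorname{tr}B,\qquad\operatorname{tr}C=\operatorname{tr}D. \tag{3}$$

### 4.2. The case $\pi\not\cong\bar\pi$

Put $X=\pi(x)$, $Y=\pi(y)$ and $Z=\pi(y^{-1})$. The components of $L\mathbf f$ in $\mathcal E_\pi\otimes\mathcal E_\pi$ and $\mathcal E_\pi\otimes\mathcal E_{\bar\pi}$ are
$$\operatorname{tr}(AXY+BYX)\qquad\text{and}\qquad\operatorname{tr}(CXZ+DZX).$$
If $\mathbf f$ is a solution, both have rank at most one. For $n\ge2$, Lemma (ii) gives $A=B=C=D=0$. The same applies to $\bar\pi$, so $\mathbf f=0$.

For $n=1$, normalization says that $\mathbf f=(g,g,h,h)$, with $g=A\pi+A'\bar\pi$ and $h=C\pi+C'\bar\pi$ for scalars $A,A',C,C'$. Then
$$L\mathbf f=2\,(A\,\pi\otimes\pi+C\,\pi\otimes\bar\pi+C'\,\bar\pi\otimes\pi+A'\,\bar\pi\otimes\bar\pi).$$
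Equating this with $(a_1\pi+a_2\bar\pi)\otimes(b_1\pi+b_2\bar\pi)$ gives exactly row 1. Moreover, $L\mathbf f=0$ only if $\mathbf f=0$.

### 4.3. The case $\pi\cong\bar\pi$: decoupling

Now $\mathbf f=[A,B,C,D]$, and normalization is equivalent to (3). Define the sign $\nu$ by $Q^t=\nu Q$, and put $X^\sharp=QX^tQ^{-1}$. The map $\sharp$ is a linear involution that reverses products and preserves traces, and $\pi(y)^\sharp=\pi(y^{-1})$. Hence $L\mathbf f(x,y)=\beta(\pi(x),\pi(y))$, where
$$\begin{aligned}\beta(X,Y)&=\operatorname{tr}(AXY+BYX+CXY^\sharp+DY^\sharp X)\\&=\operatorname{tr}(AXY+B^\sharp X^\sharp Y^\sharp+CXY^\sharp+D^\sharp X^\sharp Y).\end{aligned}\tag{4}$$
We must decide when $\operatorname{rank}\beta\le1$ and when $\beta=0$.

For $S\in M^\delta$ and $T\in M^\varepsilon$, the matrices $X=SQ^{-1}$ and $Y=QT$ satisfy $X^\sharp=\nu\delta X$, $Y^\sharp=\nu\varepsilon Y$ and $XY=ST$. So (4) becomes
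$$\beta(SQ^{-1},QT)=\operatorname{tr}(H_{\delta\varepsilon}ST),\qquad H_{\delta\varepsilon}=A+\delta\varepsilon B^\sharp+\nu\varepsilon C+\nu\delta D^\sharp. \tag{5}$$
By (3), $H_{+-}$ and $H_{-+}$ have trace zero. Thus Lemma (i) applies to each nonzero $H_{\delta\varepsilon}$. With $r=\operatorname{rank}\beta$, it gives
$$\begin{aligned}H_{++}&=0&&\text{if } n>r,\\ H_{+-}=H_{-+}&=0&&\text{if } n>r+1,\\ H_{--}&=0&&\text{if } n>r+2.\end{aligned}\tag{6}$$

Adding and subtracting the formulas in (5) shows that
$$\begin{aligned}\text{(I)}\quad&H_{++}=H_{-+}=0\iff C=-\nu A,\quad D=-\nu B;\\ \text{(II)}\quad&H_{++}=H_{+-}=0\iff C=-\nu B^\sharp,\quad D=-\nu A^\sharp.\end{aligned}$$
Conditions (I) and (II) hold together exactly when
$$\mathbf f=[A,A^\sharp,-\nu A,-\nu A^\sharp]. \tag{7}$$
In that case,
$$H_{--}=4A,\qquad\beta(X,Y)=\operatorname{tr}\big(A(X-\nu X^\sharp)(Y-\nu Y^\sharp)\big). \tag{8}$$

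### 4.4. The case $\pi\cong\bar\pi$: reading off the solutions

**Degree $n\ge4$.** If $r\le1$, then all four $H_{\delta\varepsilon}$ vanish by (6). So $\mathbf f=0$ by (7) and (8).

**Degree $n=3$.** Here $Q=I$ and $\nu=1$. By (6), a solution has the form (7). For any tuple of that form, write $X-X^t=\sigma_p$ and $Y-Y^t=\sigma_q$, so that $p$ and $q$ range over $\mathbb C^3$. The vector triple product formula says $\sigma_p\sigma_q=qp^t-(p^tq)I$. Thus (8) reads
$$\beta(X,Y)=p^t\big(A-(\operatorname{tr}A)I\big)q.$$
This has rank at most one exactly when $A-(\operatorname{tr}A)I=uv^t$ for some $u,v$. Taking traces shows that this is equivalent to $A=\tau_{u,v}$. Since $\operatorname{tr}(\sigma_uX)=\frac12\operatorname{tr}(\sigma_u\sigma_p)=-u^tp$, we then have
$$\beta(X,Y)=\operatorname{tr}(\sigma_uX)\operatorname{tr}(\sigma_vY).$$
This is row 7. If $\beta=0$, then $uv^t=0$, so $\mathbf f=0$.

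**Degree $n=2$.** Suppose $r\le1$, and write $\beta(SQ^{-1},QT)=\lambda(S)\mu(T)$ with linear functionals $\lambda,\mu$ on $M$. By (6), $H_{++}=0$, so $\mu$ or $\lambda$ vanishes on $M^+$. If $\mu$ does, the form (5) vanishes on $M^-\times M^+$. Lemma (i) then gives $H_{-+}=0$, so (I) holds. If $\lambda$ does, then (II) holds in the same way.

For the converse, put $K=J$ if $\nu=1$ and $K=I$ if $\nu=-1$. Every $2\times2$ matrix $Z$ satisfies $Z-Z^t=-\operatorname{tr}(JZ)J$ and $Z+JZ^tJ^{-1}=\operatorname{tr}(Z)I$. That is,
$$Z-\nu Z^\sharp=-\nu\operatorname{tr}(KZ)\,K. \tag{9}$$
Under (I), formulas (4) and (9) give
$$\beta(X,Y)=\operatorname{tr}\big((AX+XB)(Y-\nu Y^\sharp)\big)=-\nu\operatorname{tr}\big((KA+BK)X\big)\operatorname{tr}(KY).$$
Under (II), they give
$$\beta(X,Y)=\operatorname{tr}\big((X-\nu X^\sharp)(YA+BY)\big)=-\nu\operatorname{tr}(KX)\operatorname{tr}\big((AK+KB)Y\big).$$
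Both forms have rank at most one. These are rows 3 and 4 for $\nu=1$, and rows 5 and 6 for $\nu=-1$.

If $\beta=0$, then (6) with $r=0$ shows that $\mathbf f$ has the form (7). For any tuple of that form, (8) and (9) give
$$\beta(X,Y)=\operatorname{tr}(AK^2)\operatorname{tr}(KX)\operatorname{tr}(KY).$$
Since $K^2=\pm I$, this vanishes exactly when $\operatorname{tr}A=0$. For $O(2)$ we have $A^\sharp=A^t$. For $SU(2)$ and traceless $A$, (9) gives $A^\sharp=-A$. These are the last two families in (c).

**Degree $n=1$.** Here $\pi$ takes values in $\{\pm1\}$. Normalization says $\mathbf f=(a\pi,a\pi,b\pi,b\pi)$, and then $L\mathbf f=2(a+b)\,\pi\otimes\pi$. This gives row 2 and the first family in (c).

The theorem is proved. ∎

## 5. Sums of products

For commutative groups, Rukhin [3] studied the equation with a finite sum of products on the right. On compact groups, the proof above gives the following bound. It shows that the maximal degrees 2 in (c) and 3 in (b) are the cases $r=0$ and $r=1$ of one statement.

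**Corollary.** *Let $\mathbf f\in L^2(G)^4$ be normalized, and suppose $L\mathbf f=\sum_{j=1}^r g_j\otimes h_j$ with $g_j,h_j\in L^2(G)$. If $\mathbf f$ has a nonzero component in $W_\pi^4$, then $\deg\pi\le r+2$. If also $\pi\not\cong\bar\pi$, then $\deg\pi\le r$. Both bounds are attained for every $r\ge1$.*

*Proof.* Every component of $L\mathbf f$ has rank at most $r$. For $\pi\cong\bar\pi$, apply (6)–(8). For $\pi\not\cong\bar\pi$, apply Lemma (ii) as in Section 4.2.

For sharpness, use the standard representations and the matrix unit $E=E_{12}$. On $O(r+2)$, take $\mathbf f=[E,E^t,-E,-E^t]$. By (8),
$$L\mathbf f(x,y)=\sum_{j=3}^{r+2}(x_{2j}-x_{j2})(y_{j1}-y_{1j}),$$
which is a sum of $r$ products. On $U(r)$ with $r\ge2$, take $\mathbf f=[E,0,0,0]$, so that $L\mathbf f(x,y)=\sum_{j=1}^rx_{2j}y_{j1}$. Both tuples are normalized because $\operatorname{tr}E=0$. On $U(1)$, use row 1. ∎

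## References

[1] J. An and D. Yang, *Nonabelian harmonic analysis and functional equations on compact groups*, J. Lie Theory **21** (2011), 427–456; arXiv:0809.0911.

[2] D. Yang, *Functional equations and Fourier analysis*, Canad. Math. Bull. **56** (2013), 218–224; arXiv:1006.5091.

[3] A. L. Rukhin, *The solution of the functional equation of d'Alembert's type for commutative groups*, Internat. J. Math. Math. Sci. **5** (1982), 315–335.

[4] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[5] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups*, Graduate Texts in Mathematics 98, Springer, 1985.
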